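\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathbb M}
\newcommand{\B}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
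\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The optimal non-commutative Julia inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an operator Julia inequality for contractive non-commutative functions on a polynomial polyhedron, with an operator mean in place of the constant, and we find all the means for which it holds. This gives the best constant for each function at each boundary point. We determine the points at which the inequality characterizes B-points. The mean is the boundary derivative, and derivatives in all inward directions exist at every B-point. These results strengthen the three main theorems of McCarthy and Pascoe.
\end{abstract}

\section{Introduction}

Let $\varphi:\D\to\D$ be holomorphic, and suppose that $(1-|\varphi(z)|^2)/(1-|z|^2)$ has a finite lower limit $\alpha$ at $\tau\in\partial\D$. Julia \cite{Ju} and Carath\'eodory \cite{Ca} showed that, for some unimodular $\omega$,
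\[
\frac{|\omega-\varphi(z)|^2}{1-|\varphi(z)|^2}\ \le\ \alpha\,\frac{|\tau-z|^2}{1-|z|^2}.
\]
The constant $\alpha$ is the best possible, the inequality implies its own hypothesis, and $\alpha$ is the modulus of the angular derivative.

There are versions of this result for the ball \cite{Ru,Jur}, the polydisk \cite{Ab}, and bounded symmetric domains \cite{Wl,Me}. Hilbert space models give finer information on the bidisk \cite{AMY,ATY,JT} and for the Schur--Agler class of the polydisk \cite{AELY}. In non-commuting variables, Popescu \cite{Po} proved a Julia lemma on the row ball, Belinschi \cite{Be} proved a Julia--Wolff--Carath\'eodory theorem at self-adjoint points of operator half-planes, and Belinschi and Shamovich \cite{BS} studied horospheres at scalar points of matrix convex sets.

The closest earlier work is that of McCarthy and Pascoe \cite{MP}, who proved a Julia inequality on an arbitrary polynomial polyhedron. Our aim is to find the optimal inequality in that setting, together with its converse and its relation to the derivative.

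\subsection{Non-commutative functions and horospheres}

Let $\delta$ be a matrix of free polynomials in $d$ variables. The polyhedron $\cG_\delta$ consists of the $d$-tuples $Z$ of square matrices, of any size, with $\|\delta(Z)\|<1$. Its Schur class $\cS(\cG_\delta)$ consists of the graded functions $\phi$ that respect direct sums and similarities and satisfy $\|\phi(Z)\|<1$.

Throughout, $T\in\M_n^d$ is an arbitrary boundary point of $\cG_\delta$, and
\[
\cG(k)=\{Z\in(\M_n\otimes\M_k)^d:\|\delta(Z)\|<1\}.
\]
An operator on one tensor factor is identified with its tensor product with the identity on the others. For example, $T$ also denotes $T\otimes I_k$. With $Z$ ranging over $\cG(1)$, put
\[
\alpha=\liminf_{Z\to T}\frac{\|I-\phi(Z)^*\phi(Z)\|}{1-\|\delta(Z)\|^2},
\qquad
\beta=\liminf_{Z\to T}\frac{1-\|\phi(Z)\|^2}{1-\|\delta(Z)\|^2}.
\]
One calls $T$ a \emph{B-point} of $\phi$ if $\alpha<\infty$. The main theorem of \cite{MP} says that there is then a unitary $W$ with
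\begin{equation}\label{MP}
\frac{\|\phi(Z)-W\|^2}{\|I-\phi(Z)^*\phi(Z)\|}\ \le\ \alpha\,\frac{\|I-\delta(T)^*\delta(Z)\|^2}{1-\|\delta(Z)\|^2}.
\end{equation}
We shall need only $\beta<\infty$. This is weaker: $\beta\le\alpha$ always, and $\phi(Z)=\delta(Z)=Z$ has $\beta=1$ and $\alpha=\infty$ at $T=1\oplus0$.

Let $P$ be the projection onto $\cP=\ker(I-\delta(T)^*\delta(T))$, and let $V$ be the partial isometry $\delta(T)P$. For a strict contraction $X$ define
\[
\theta_V(X)=V^*V-V^*X,\qquad h_V(X)=\theta_V(X)(I-X^*X)^{-1}\theta_V(X)^*.
\]
We regard $h_V(X)$ as a positive definite operator on $\cP\otimes\C^k$, and use the same notation for any other partial isometry and its initial space. The set $\{h_V\le R\}$ is a horoball whose radius is the matrix $R$.

The constant in Julia's inequality will be replaced by a function satisfying a version of the axioms of Kubo and Ando \cite{KA}, with no normalization.

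\begin{definition}
Let $\cR\subseteq\cL(\cP)$ be a self-adjoint subspace containing $I$, and let $\cK\subseteq\C^n$ be a subspace. A \emph{mean} from $\cR$ to $\cK$ assigns to each positive definite $R\in\cR\otimes\M_k$, $k\ge1$, a positive operator $\mu(R)$ on $\cK\otimes\C^k$, so that $\mu(R\oplus R')=\mu(R)\oplus\mu(R')$ and, for all rectangular scalar matrices $y$,
\begin{equation}\label{mean}
y^*Ry\le R'\quad\Longrightarrow\quad y^*\mu(R)y\le\mu(R').
\end{equation}
\end{definition}

Taking $y$ to be $I$, $\sqrt t\,I$ and $(\sqrt t\,I,\sqrt{1-t}\,I)^*$ shows that a mean is monotone, positively homogeneous and concave. It is therefore continuous.

\subsection{Principal results}

We work in a class larger than $\cS(\cG_\delta)$. Let $\cS_n$ consist of the functions that map each $\cG(k)$ to strict contractions in $\M_n\otimes\M_k$ and respect direct sums and similarities in the factor $\M_k$. Every member of $\cS(\cG_\delta)$ restricts to a member of $\cS_n$, and the classes coincide when $n=1$.

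Adding zero rows or columns to $\delta$ changes none of $\cG_\delta$, $\cP$ and $h_V$, so we take $\delta$ to be $J$-by-$J$ and set $\cX=\C^J\otimes\C^n$. (When we call $\delta(T)$ an isometry or a co-isometry, we mean before this padding.) A \emph{realization} of $\phi\in\cS_n$ is an isometry $U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on $\C^n\oplus(\cE\otimes\cX)$, for some Hilbert space $\cE$, such that
\[
\phi(Z)=A+B\delta(Z)(I-D\delta(Z))^{-1}C.
\]
Realizations always exist. In Section~\ref{secJ} we attach to each one a partial isometry $W_U\in\M_n$, possibly zero, with initial space $\cK_U$, and an explicit mean $\eta_U$ from $\cL(\cP)$ to $\cK_U$.

\begin{main}\label{A}
Let $U$ be a realization of $\phi\in\cS_n$, and suppose $\beta<\infty$. Then $W=W_U$ is non-zero, and with $\eta=\eta_U$,
\begin{equation}\label{julia}
h_W(\phi(Z))\ \le\ \eta\big(h_V(\delta(Z))\big)\qquad(Z\in\cG(k),\ k\ge1).
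\end{equation}
The least eigenvalue of $\eta(I)$ is at most $\beta$. If $\alpha<\infty$, then $W$ is unitary and independent of $U$, and $\|\eta(I)\|\le\alpha$. Both bounds are equalities if $\delta$ is homogeneous.
\end{main}

At a B-point it follows that, with $\kappa=\alpha$ and $R\in\M_k$,
\begin{equation}\label{horo}
h_V(\delta(Z))\le I\otimes R\quad\Longrightarrow\quad h_W(\phi(Z))\le\kappa\, I\otimes R.
\end{equation}
The case of scalar $R$ already contains \eqref{MP}, because it gives
\begin{align*}
\frac{\|\phi(Z)-W\|^2}{\|I-\phi(Z)^*\phi(Z)\|}
&\le\|h_W(\phi(Z))\|\le\alpha\|h_V(\delta(Z))\|\\
&\le\alpha\,\frac{\|P(I-\delta(T)^*\delta(Z))\|^2}{1-\|\delta(Z)\|^2}.
\end{align*}
The projection $P$ matters: unless $\delta(T)$ is an isometry, the right side of \eqref{MP} tends to infinity as $Z\to T$.

The second theorem says that every inequality of this kind follows from \eqref{julia} for some realization. It has no hypothesis on $T$, $\alpha$ or $\beta$.

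\begin{main}\label{Bthm}
Let $\phi\in\cS_n$, let $W\in\M_n$ be a non-zero partial isometry with initial space $\cK$, and let $\mu$ be a mean from $\cR$ to $\cK$. The following are equivalent.
\begin{enumerate}
\item[(i)] If $Z\in\cG(k)$, $R\in\cR\otimes\M_k$ and $h_V(\delta(Z))\le R$, then $h_W(\phi(Z))\le\mu(R)$.
\item[(ii)] There is a realization $U$ of $\phi$ such that $\cK\subseteq\cK_U$, $W_U=W$ on $\cK$, and $\la\eta_U(R)\xi,\xi\ra\le\la\mu(R)\xi,\xi\ra$ for all $k$, all positive definite $R\in\cR\otimes\M_k$ and all $\xi\in\cK\otimes\C^k$.
\end{enumerate}
In particular, at a B-point the least $\kappa$ in \eqref{horo} is $\min_U\|\eta_U(I)\|$.
\end{main}

Thus the best constant is $\alpha$ for homogeneous $\delta$. In general it can be much smaller (Example~\ref{exconst}). Moreover, among functions with given unitary $W$ and given $\eta$, equality in \eqref{julia} can be attained at any prescribed point of $\cG(1)$ (Proposition~\ref{sharp}).

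For the remaining results we need approach regions. For $X=\delta(Z)$ write
\begin{gather*}
\eps=1-\|X\|^2,\qquad L=\theta_V(X)|_{\cP\otimes\C^k},\\
b=V^*X(I-P),\qquad c=(I-VV^*)XP.
\end{gather*}
A sequence $Z_j\in\cG(k_j)$ is \emph{admissible} if $\|Z_j-T\|\to0$ and $\|L_j\|\le M\eps_j$ for some constant $M$. The non-tangential sequences of \cite{MP} are admissible, and on the Euclidean ball the condition describes Kor\'anyi regions. Call $T$ \emph{accessible} if $\cG(1)$ contains an admissible sequence.

\begin{main}\label{Cthm}
Suppose $T$ is accessible, and let $U$ be any realization of $\phi\in\cS_n$. The following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is a B-point of $\phi$.
\item[(ii)] $\operatorname{ran}C\subseteq(I-D\delta(T))(\cE\otimes\cP)$.
\item[(iii)] $\|h_W(\phi(Z))\|\le\kappa\|h_V(\delta(Z))\|$ on $\cG(1)$, for some unitary $W$ and some constant $\kappa$.
\end{enumerate}
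If $T$ is not accessible, there are $\phi\in\cS_n$ and $U$ for which (ii) and (iii) hold and (i) fails.
\end{main}

The formula for $\eta_U$ makes sense whenever its argument has positive definite real part, and it gives the derivative of $\phi$.

\begin{main}\label{Dthm}
Let $U$ be a realization of $\phi\in\cS_n$ with $W=W_U\ne0$. Along any admissible sequence, with no bound on the sizes $k_j$,
\[
\big\|\,\theta_W(\phi(Z_j))|_{\cK_U\otimes\C^{k_j}}-\eta_U(L_j)\,\big\|=O(\|b_j\|\,\|c_j\|)+o(\eps_j).
\]
\end{main}

The first error term vanishes if $\delta(T)$ is an isometry or a co-isometry. This extends Jury's theorem \cite{Jur} on Kor\'anyi limits of difference quotients in the ball. In general that term is needed (Example~\ref{exbc}).

For $H\in(\M_n\otimes\M_k)^d$ let $\ell(H)=-V^*\nabla\delta(T)[H]\,|_{\cP\otimes\C^k}$, and call $H$ \emph{inward} if $\Re\ell(H)$ is positive definite.

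\begin{maincor}\label{E}
At every B-point $T$, locally uniformly for inward $H$,
\[
D\phi(T)[H]:=\lim_{t\downarrow0}\frac{\phi(T+tH)-W}{t}=-W\eta_U(\ell(H)).
\]
The limit is holomorphic in $H$ and homogeneous of degree one.
\end{maincor}

In \cite{MP}, the range criterion and the existence of directional derivatives are proved when $\delta(T)$ is an isometry, under further hypotheses. The first requires that $\ell(H)$ be positive definite for some $H$, and the second that such directions span $\M_n^d$.

For $n>1$, the functions constructed in Proposition~\ref{sharp} and in the last part of Theorem~\ref{Cthm} lie in $\cS_n$. We do not claim that they come from $\cS(\cG_\delta)$.

\section{Background material}

\subsection{Realizations and completely positive maps}

We use two known theorems. The first is due to Agler and McCarthy \cite{AM1}; see also \cite{BMV}.

\begin{theorem}\label{real}
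Let $\gamma$ be an $m$-by-$m$ matrix of free polynomials, and let $f$ be an $\M_n$-valued nc function on $\cG_\gamma$, bounded by $1$. Then $f=A+B\gamma(I-D\gamma)^{-1}C$ for some isometry $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on a space $\C^n\oplus(\cE\otimes\C^m)$.
\end{theorem}

The second combines Arveson's extension theorem with Choi's description of completely positive maps \cite{Pau}. (Conjugation reduces it to the usual case $I\in\mathcal A$.)

\begin{theorem}\label{arv}
Let $\cH_0,\cH_1$ be finite dimensional, and let $\mathcal A\subseteq\cL(\cH_0)$ be a self-adjoint subspace containing a positive definite element. Every completely positive map $\mathcal A\to\cL(\cH_1)$ has the form $x\mapsto a^*(I_\cE\otimes x)a$, with $\cE$ finite dimensional.
\end{theorem}

Treat the $dn^2$ blocks of size $k$ in $Z\in\cG(k)$ as free variables. Then $\bigcup_k\cG(k)$ is a polynomial polyhedron and $\cS_n$ is its $\M_n$-valued Schur class. So every $\phi\in\cS_n$ has a realization, and in particular is continuous.

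Let $\B(k)$ be the set of strict contractions on $\cX\otimes\C^k$, and let $\B=\bigcup_k\B(k)$. This too is a polynomial polyhedron. An isometry $U$ as above defines functions on $\B$ by
\[
u(X)=(I-DX)^{-1}C,\qquad F(X)=A+BXu(X).
\]
We call $F$ the transfer function of $U$, so $U$ realizes $\phi$ exactly when $\phi=F\circ\delta$. The two functions are characterized by
\begin{equation}\label{lurk}
U(\xi,Xu(X)\xi)=(F(X)\xi,u(X)\xi).
\end{equation}
Write $|y|_X^2=\|y\|^2-\|Xy\|^2$. Then $|\cdot|_X$ is a norm, and
\begin{equation}\label{model}
\|\xi\|^2-\|F(X)\xi\|^2=|u(X)\xi|_X^2\ge(1-\|X\|^2)\|u(X)\xi\|^2.
\end{equation}

If a contractive holomorphic nc function $F$ on $\B$ is strictly contractive at one point, it is so everywhere. Indeed, by the maximum principle either $\|F\|<1$ or $\|F\|\equiv1$ on $\B(k)$, and $\|F(0)\|$ does not depend on $k$. We use this without further comment.

\subsection{Horospheres and admissible sequences}

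For any partial isometry $V$ and any $x$ in its initial space, the Cauchy--Schwarz inequality gives
\begin{equation}\label{var}
\la h_V(X)x,x\ra=\sup_{y\ne0}\frac{|\la\theta_V(X)y,x\ra|^2}{|y|_X^2}.
\end{equation}
Since $\la\theta_V(X)y,x\ra=\la y,x\ra-\la Xy,Vx\ra$, this depends on $V$ only through $Vx$. Also
\[
|x|_X^2+\|Vx-Xx\|^2=2\Re\la\theta_V(X)x,x\ra\le2|x|_X\la h_V(X)x,x\ra^{1/2},
\]
whence
\begin{equation}\label{four}
|x|_X^2\le4\la h_V(X)x,x\ra,\qquad\|Vx-Xx\|^2\le\la h_V(X)x,x\ra.
\end{equation}
For positive definite $S$ on the initial space, put $V[S]=V(I-S)(I+S)^{-1}V^*V$. Write $y_1=V^*Vy$ and $y_2=y-y_1$. Direct calculation gives
\begin{equation}\label{cayley}
h_V(V[S])=S,\qquad|y|_{V[S]}^2=4\|S^{1/2}(I+S)^{-1}y_1\|^2+\|y_2\|^2.
\end{equation}

Now let $V=\delta(T)P$ again, and define $\eps,L,b,c$ for any $X\in\B$ as in the introduction. Then
\begin{equation}\label{blocks}
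\theta_V(X)y=Ly_1-by_2,\qquad(X-V)y_1=-VLy_1+cy_1,
\end{equation}
and $X^*Vy_1=(I-L^*)y_1+b^*y_1$. Expanding $\|Xy_1\|^2$ and $\|X^*Vy_1\|^2$ yields
\begin{equation}\label{ReL}
|y_1|_X^2\le2\Re\la Ly_1,y_1\ra,\qquad 2\Re L\ge\eps+c^*c,\qquad2\Re L\ge\eps+bb^*.
\end{equation}

\begin{lemma}\label{adm}
Along an admissible sequence, with $X=\delta(Z_j)$, we have $\|y_2\|=O(|y|_X)$ uniformly in $y$, and $\|h_V(X)\|=O(\eps)$.
\end{lemma}

\begin{proof}
By \eqref{ReL}, $|y_1|_X^2\le2M\eps\|y\|^2\le2M|y|_X^2$, so $|y_2|_X=O(|y|_X)$. Since $\|X(I-P)\|\to\|\delta(T)(I-P)\|<1$, we have $\|y_2\|=O(|y_2|_X)$. This proves the first claim. As $\|b\|=O(\sqrt\eps)$ by \eqref{ReL}, it follows that $\|Ly_1-by_2\|=O(\sqrt\eps\,|y|_X)$. Now use \eqref{var}.
\end{proof}

\begin{lemma}\label{inward}
Let $Z_j\to T$ in $(\M_n\otimes\M_k)^d$ and $0<t_j\to0$. Suppose $L_j/t_j\to L_0$ with $\Re L_0$ positive definite, and $b_j,c_j=o(\sqrt{t_j})$. Then the $Z_j$ eventually lie in $\cG(k)$ and form an admissible sequence.
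\end{lemma}

\begin{proof}
Split $\delta(Z_j)$ into four blocks using $P$ and $VV^*$. For some $a>0$ and $\rho<1$, their norms are eventually bounded by the entries of $\left(\begin{smallmatrix}1-at_j&e_j\\e_j&\rho\end{smallmatrix}\right)$, where $e_j=o(\sqrt{t_j})$. This matrix has norm $1-at_j+O(e_j^2)$. Hence $\eps_j\ge at_j/2$ for large $j$.
\end{proof}

\section{Julia's inequality and its optimality}\label{secJ}

Fix a realization $U$ of $\phi$, with transfer function $F$. Define
\begin{gather*}
\cM=\{(\xi,x)\in\C^n\oplus(\cE\otimes\cP):C\xi+DVx=x\},\\
\cN=\ker(I-DV).
\end{gather*}
If $x\in\cN$ then $\|x\|\le\|Vx\|$, so $\cN=\{x:(0,x)\in\cM\}$. Let $\cK=\cK_U$ be the set of first coordinates of elements of $\cM$. For $(\xi,x)\in\cM$, the vector $A\xi+BVx$ has norm $\|\xi\|$, because $U$ is isometric. It therefore depends only on $\xi$, and we obtain a partial isometry $W=W_U$ with initial space $\cK$ such that
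\begin{equation}\label{bdry}
U(\xi,Vx)=(W\xi,x)\qquad\big((\xi,x)\in\cM\big).
\end{equation}
For $\xi\in\cK$ let $v\xi$ be the unique vector orthogonal to $\cN$ with $(\xi,v\xi)\in\cM$.

If $L$ acts on $\cP\otimes\C^k$ and has positive definite real part, put
\begin{equation}\label{eta}
v_L=v-(P_\cN L|_{\cN\otimes\C^k})^{-1}P_\cN Lv,\qquad\eta(L)=\eta_U(L)=v^*Lv_L.
\end{equation}
Thus $v_L\xi$ is the unique $x\in v\xi+\cN\otimes\C^k$ with $Lx\perp\cN\otimes\C^k$. It follows that $\eta(L)=v_{L^*}^*Lv_L=v_{L^*}^*Lv$. For positive definite $R$ we have $\eta(R)=v_R^*Rv_R$ and
\begin{equation}\label{min}
\la\eta(R)\xi,\xi\ra=\min\{\la Rx,x\ra:(\xi,x)\in\cM\otimes\C^k\}.
\end{equation}
Hence $\eta$ is a mean. For $R\in\M_k$, \eqref{eta} gives $\eta(I\otimes R)=\eta(I)\otimes R$.

Formula \eqref{min} describes a shorted operator \cite{AT}. The idea of taking a Schur complement along $\cN$ comes from the desingularized models of Agler, Tully-Doyle and Young \cite{ATY}; see also \cite{AELY}.

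\begin{prop}\label{ineq}
For all $X\in\B$, $h_W(F(X))\le\eta(h_V(X))$.
\end{prop}

\begin{proof}
Pairing \eqref{lurk} with \eqref{bdry} gives, for $(\xi,x)\in\cM\otimes\C^k$ and all $\zeta$,
\begin{equation}\label{key}
\la\theta_W(F(X))\zeta,\xi\ra=\la\theta_V(X)u(X)\zeta,x\ra.
\end{equation}
By \eqref{model}, $|\zeta|_{F(X)}=|u(X)\zeta|_X$. So $\la h_W(F(X))\xi,\xi\ra\le\la h_V(X)x,x\ra$ by \eqref{var}. Minimize over $x$.
\end{proof}

As in \cite{AMY,MP}, elements of $\cM$ arise as weak limits.

\begin{lemma}\label{cluster}
Let $X_j\in\B(k)$ converge to $X_0$, where $X_0$ is $\delta(T)$ or $V$. Suppose that $\xi_j\to\xi$, that $y_j=u(X_j)\xi_j\to x$ weakly, and that $|y_j|_{X_j}\to0$. Then $(\xi,x)\in\cM\otimes\C^k$ and $F(X_j)\xi_j\to W\xi$.
\end{lemma}

\begin{proof}
Since $(I-X_j^*X_j)^{1/2}y_j\to0$, we have $(I-X_0^*X_0)^{1/2}x=0$. So $Px=x$ and $X_0x=Vx$. Take weak limits in \eqref{lurk}.
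\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Inequality \eqref{julia} is Proposition~\ref{ineq}. Choose $Z_j\to T$ along which the lower limit $\beta$ is attained, and unit vectors $\xi_j$ with $\|\phi(Z_j)\xi_j\|=\|\phi(Z_j)\|$. By \eqref{model}, $\limsup\|u(\delta(Z_j))\xi_j\|^2\le\beta$. Lemma~\ref{cluster}, applied to a subsequence, gives $(\xi,x)\in\cM$ with $\|\xi\|=1$ and $\la\eta(I)\xi,\xi\ra\le\|x\|^2\le\beta$.

If $\alpha<\infty$, take a sequence along which $\alpha$ is attained. The same argument applies with $\xi_j=\xi$ for every unit vector $\xi$, and to every subsequence. Hence $\cK=\C^n$, $\|\eta(I)\|\le\alpha$ and $W=\lim\phi(Z_j)$.

If $\delta$ is homogeneous, then $\delta(rT)=s\delta(T)$ with $s\uparrow1$ as $r\uparrow1$, and $h_V(s\delta(T))=\frac{1-s}{1+s}I$. For a unit vector $\xi\in\cK$, \eqref{four} and \eqref{julia} give
\[
\frac{1-\|\phi(rT)\xi\|^2}{1-s^2}\le\frac4{(1+s)^2}\la\eta(I)\xi,\xi\ra.
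\]
This proves both reverse inequalities.
\end{proof}

To prove Theorem~\ref{Bthm} we solve an interpolation problem on $\B$ with a node at the boundary point $V$. The supporting functional in Step~1 is in the spirit of \cite{EW,Pal}. The similarity in Step~2 and the lurking isometry in Step~3 are familiar from interpolation at interior points \cite{AM2,BMV}.

\begin{proof}[Proof of Theorem~\ref{Bthm}]
That (ii) implies (i) follows from Proposition~\ref{ineq}, the remark after \eqref{var}, and the monotonicity of $\eta_U$. The last assertion is the case $\cR=\C I$, $\mu(I\otimes R)=\kappa I\otimes R$.

Assume (i). Fix a point $Z\in\cG(m)$ and finitely many pairs $(R_i,\xi_i)$, with $R_i\in\cR\otimes\M_{k_i}$ positive definite and $\xi_i\in\cK\otimes\C^{k_i}$. In three steps we construct a transfer function $F$ such that
\begin{equation}\label{goal}
\begin{gathered}
F(\delta(Z))=\phi(Z),\\
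\la h_W(F(V[tR_i]))\xi_i,\xi_i\ra\le t\la\mu(R_i)\xi_i,\xi_i\ra\quad\text{for all $i$ and all }t>0.
\end{gathered}
\end{equation}

\emph{Step 1: a linear majorant of $\mu$.}
Let $R_0=\bigoplus R_i$, $\xi_0=\bigoplus\xi_i$ and $l=\sum k_i$. The function $R\mapsto\la\mu(R)\xi_0,\xi_0\ra$ is concave and homogeneous on the positive definite cone of $\cR\otimes\M_l$. So it is dominated there by a hermitian linear functional $\omega$, with equality at $R_0$. Let $\cH$ be the space of $1$-by-$l$ matrices. Define $\pi:\cH\to\cK$ and a linear map $\Psi:\cR\to\cL(\cH)$ by
\[
\pi f=f\xi_0,\qquad\la\Psi(R)f,f'\ra=\omega(R\otimes f'^*f).
\]
We write $\Psi$ also for $\Psi\otimes\mathrm{id}_{\M_k}$, and identify $\cH\otimes\C^k$ with the $k$-by-$l$ matrices. Then $\la\Psi(R)f,f\ra=\omega(f^*Rf)$. For positive definite $R$ and $s>0$, \eqref{mean} gives
\[
\la\mu(R)f\xi_0,f\xi_0\ra\le\la\mu(f^*Rf+sI)\xi_0,\xi_0\ra\le\omega(f^*Rf+sI).
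\]
Therefore
\begin{equation}\label{major}
\pi^*\mu(R)\pi\le\Psi(R).
\end{equation}
Let $f_i:\C^l\to\C^{k_i}$ be the coordinate projections, so that $\pi f_i=\xi_i$. Then
\begin{equation}\label{touch}
\la\mu(R_i)\xi_i,\xi_i\ra=\la\Psi(R_i)f_i,f_i\ra,
\end{equation}
because $\le$ holds for each $i$ and both sides sum to $\omega(R_0)$.

\emph{Step 2: a completely positive map.}
Put $X=\delta(Z)$ and $\Phi=\phi(Z)$. For $Q=(R,y,z,Y)$ in $\cR\oplus\M_{1\times m}\oplus\M_{m\times1}\oplus\M_m$ define
\begin{align*}
\sigma(Q)&=\begin{pmatrix}R&y\,\theta_V(X)\\\theta_V(X)^*z&Y-X^*YX\end{pmatrix}&&\text{on }\cP\oplus(\cX\otimes\C^m),\\
\tau(Q)&=\begin{pmatrix}\Psi(R)&\pi^*y\,\theta_W(\Phi)\\\theta_W(\Phi)^*z\pi&Y-\Phi^*Y\Phi\end{pmatrix}&&\text{on }\cH\oplus(\C^n\otimes\C^m).
\end{align*}
Both maps preserve adjoints if we set $Q^*=(R^*,z^*,y^*,Y^*)$. We claim that $\sigma(Q)\mapsto\tau(Q)$ is well defined and completely positive. For both assertions it is enough to show that $\sigma(Q)\ge0$ implies $\tau(Q)\ge0$ when $Q$ is a self-adjoint $k$-by-$k$ array. For such an array the formulas are unchanged, except that $Z$ becomes $Z\otimes I_k$, and $R\in\cR\otimes\M_k$, $y=z^*\in\M_{k\times mk}$, $Y\in\M_{mk}$.

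Adding a small multiple of $(I,0,0,I)$ and then perturbing $y$, we may assume that $\sigma(Q)$ is positive definite and $y$ is surjective. Let $\lambda$ be the least eigenvalue of $Y$. If $\lambda\le0$, then $Y>X^*YX\ge\lambda X^*X\ge\lambda I$, which is impossible. So $Y$ is positive definite, and $Y>X^*YX$ says that $Z'=Y^{1/2}ZY^{-1/2}$ lies in $\cG(mk)$. Hence $\phi(Z')=Y^{1/2}\Phi Y^{-1/2}$. Conjugating both matrices by $I\oplus Y^{-1/2}$ replaces $Z,y,Y$ by $Z',yY^{-1/2},I$. So we may assume $Y=I$.

Let $h=h_V(X)$. Taking the Schur complement in $\sigma(Q)$ gives $yhy^*<R$. Let $g$ be a right inverse of $y$ and let $q=I-gy$, so that $yq=0$. For small $s>0$ and then large $t$,
\begin{align*}
h=(gy+q)h(gy+q)^*&\le(1+s)\,gyhy^*g^*+(1+s^{-1})\,qhq^*\\
&\le gRg^*+t\,qq^*=:\widetilde R.
\end{align*}
Now $\widetilde R\in\cR\otimes\M_{mk}$ and $y\widetilde Ry^*=R$. By (i) and \eqref{mean},
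\[
y\,h_W(\Phi)\,y^*\le y\mu(\widetilde R)y^*\le\mu(R).
\]
By \eqref{major}, the Schur complement in $\tau(Q)$ is positive. This proves the claim.

\emph{Step 3: the isometry.}
Theorem~\ref{arv} gives $\tau(Q)=a^*(I_\cE\otimes\sigma(Q))a$. The lower right corner of this identity at $Q=(I,0,0,0)$, and its upper left corner at $Q=(0,0,0,I)$, show that the off-diagonal blocks of $a$ vanish. So $a=a_1\oplus a_2$, and
\begin{gather*}
\Psi(R)=a_1^*Ra_1,\qquad\pi^*y\,\theta_W(\Phi)=a_1^*y\,\theta_V(X)a_2,\\
Y-\Phi^*Y\Phi=a_2^*(Y-X^*YX)a_2.
\end{gather*}
For $f\in\cH$, $y\in\M_{1\times m}$ and $\zeta\in\C^n\otimes\C^m$, consider the assignments
\[
(\pi f,Va_1f)\mapsto(W\pi f,a_1f),\qquad(y\zeta,yXa_2\zeta)\mapsto(y\Phi\zeta,ya_2\zeta).
\]
They preserve inner products. For two vectors of the first kind this holds because $V$ and $W$ are isometric on $\cP$ and $\cK$. The other cases are the last two identities above. So the assignments extend to a unitary on the finite dimensional space $\C^n\oplus(\cE\otimes\cX)$. Let $F$ be its transfer function.

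By \eqref{lurk}, $F(X)=\Phi$. The pairs $(\pi f,a_1f)$ lie in the space $\cM$ of this unitary, with boundary values $W\pi f$. Proposition~\ref{ineq}, \eqref{min} and \eqref{cayley} now give
\[
\la h_W(F(V[tR_i]))\xi_i,\xi_i\ra\le t\la R_ia_1f_i,a_1f_i\ra=t\la\Psi(R_i)f_i,f_i\ra.
\]
With \eqref{touch}, this is \eqref{goal}.

\emph{Step 4: passing to the limit.}
Choose a sequence of points $Z_i$ and a sequence of pairs $(R_i,\xi_i)$, each dense at every matrix size. Let $F_j$ satisfy \eqref{goal} for $Z_1\oplus\dots\oplus Z_j$ and the first $j$ pairs. By Montel's theorem a subsequence converges locally uniformly on each $\B(k)$ to a contractive nc function $F$. By continuity $F\circ\delta=\phi$. So $F$ is strictly contractive, and it satisfies the inequality in \eqref{goal} for every $i$. By Theorem~\ref{real}, $F$ is the transfer function of an isometry $U$, which is a realization of $\phi$.

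Fix $i$, and let $y=u(V[tR_i])\xi_i$. By \eqref{cayley}, \eqref{model} and \eqref{four},
\[
4t\|R_i^{1/2}(I+tR_i)^{-1}y_1\|^2+\|y_2\|^2=|y|^2_{V[tR_i]}\le4t\la\mu(R_i)\xi_i,\xi_i\ra,
\]
and $F(V[tR_i])\xi_i\to W\xi_i$ as $t\downarrow0$. Thus $y$ has a weak cluster point $x$. By Lemma~\ref{cluster}, $(\xi_i,x)\in\cM\otimes\C^{k_i}$ and $W_U\xi_i=W\xi_i$. Moreover
\[
\la\eta_U(R_i)\xi_i,\xi_i\ra\le\la R_ix,x\ra\le\la\mu(R_i)\xi_i,\xi_i\ra.
\]
Density of the pairs gives (ii).
\end{proof}

\begin{prop}\label{sharp}
Suppose $W=W_U$ is unitary, let $\eta=\eta_U$, and let $Z\in\cG(1)$. There is $\psi\in\cS_n$, with a realization $U'$, such that $W_{U'}=W$, $\eta_{U'}=\eta$ and $h_W(\psi(Z))=\eta(h_V(\delta(Z)))$.
\end{prop}

\begin{proof}
Let $X=\delta(Z)$, $\theta=\theta_V(X)$, $R=h_V(X)$ and $S=\eta(R)$. By Proposition~\ref{ineq}, $S$ is positive definite. Put
\[
\Phi=W[S],\qquad a=2(I-X^*X)^{-1}\theta^*v_R(I+S)^{-1}.
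\]
Then $h_W(\Phi)=S$ and $a^*(I-X^*X)a=4S(I+S)^{-2}=I-\Phi^*\Phi$. Since $\theta a=2Rv_R(I+S)^{-1}$, we also have $\la\theta a\zeta,x\ra=\la(I-W^*\Phi)\zeta,\xi\ra$ for $(\xi,x)\in\cM$ and $\zeta\in\C^n$. Therefore
\[
(\xi+\zeta,\,Vx+Xa\zeta)\mapsto(W\xi+\Phi\zeta,\,x+a\zeta)
\]
is a well defined isometry. Its domain $\mathcal D$ is closed, being a finite dimensional extension of $0\oplus V\cN$.

Replace $\cE$ by $\cE\oplus\cE_1\oplus\cE_2\oplus\cdots$, where the $\cE_j$ are copies of a sufficiently large Hilbert space. Extend the isometry to $U'$ by sending the complement of $\mathcal D$ in $\C^n\oplus(\cE\otimes\cX)$ into $\cE_1\otimes\cX$, and $\cE_j\otimes\cX$ onto $\cE_{j+1}\otimes\cX$. The function $\psi$ realized by $U'$ has $\psi(Z)=\Phi$, and the spaces attached to $U'$ satisfy $\cM'\supseteq\cM$. It remains to show that $\cN'=\cN$.

Let $(x_0,x_1,\dots)\in\cN'$. Then $\|x_{j+1}\|=\|Vx_j\|=\|x_j\|$ for $j\ge1$, so these components vanish. Since $x_1=0$, the vector $(0,Vx_0)$ lies in $\mathcal D$, and its image is $(0,x_0)$. Thus $\xi+\zeta=0=W\xi+\Phi\zeta$. As $\|\Phi\|<1$, we get $\xi=\zeta=0$, and $x_0\in\cN$.
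\end{proof}

\section{Realizations and B-points}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
Condition (ii) says that $\cK_U=\C^n$. So at any $T$, (i) implies (ii) by Theorem~\ref{A}, and (ii) implies (iii) by Proposition~\ref{ineq}. If (iii) holds, then \eqref{four} and Lemma~\ref{adm} give $\|I-\phi(Z_j)^*\phi(Z_j)\|=O(\eps_j)$ along an admissible sequence. This proves the equivalence when $T$ is accessible.

Now suppose $T$ is not accessible. For $X\in\B(k)$, the operator $L$ has positive definite real part by \eqref{ReL}. Let $L'$ and $L''$ be its two copies on $\cP\otimes\cP\otimes\C^k$, let $\operatorname{Tr}$ be the partial trace over $\cP\otimes\cP$, and define
\[
g(X)=\frac1\pi\int_0^\infty\operatorname{Tr}\big[(L'^{-1}+tL''^{-1})^{-1}\big]\frac{dt}{\sqrt t}.
\]
This is an nc function on $\B$ with positive definite real part. When $k=1$, triangularizing $L$ shows that
\begin{equation}\label{g}
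g(X)=\sum_{i,j}\sqrt{\lambda_i}\sqrt{\lambda_j},
\end{equation}
where the $\lambda_i$ are the eigenvalues of $L$ and the roots are principal. Every term has positive real part.

Let $U$ be an isometry with transfer function $F=I_n\otimes(I-g)(I+g)^{-1}$, and let $\phi=F\circ\delta\in\cS_n$. Since $g((1-t)V)=(\dim\cP)^2t$, \eqref{model} shows that $u((1-t)V)$ is bounded as $t\downarrow0$. By Lemma~\ref{cluster}, $\cK_U=\C^n$. Thus (ii) and (iii) hold.

Suppose that (i) holds too. We have $1-\|\phi\|^2=4\Re g/|1+g|^2$ on $\cG(1)$, and $g\to0$ at $T$. So for some $M$ the set
\[
\{Z\in\cG(1):\Re g(\delta(Z))\le M\eps\}
\]
has $T$ in its closure. By \eqref{g} it is semialgebraic. The curve selection lemma \cite[Prop.~8.1.13]{BCR} therefore gives a real analytic curve $Z(s)$, with $Z(0)=T$, that lies in this set for small $s>0$. Its power series defines $Z(s)$ for small complex $s$, and $L,b,c$ are then holomorphic in $s$. Write
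\[
L=s^\nu L_0+O(s^{\nu+1}),\qquad L_0\ne0,\quad\nu\ge1.
\]

For now let $s\downarrow0$. Since $T$ is not accessible, $\eps=o(s^\nu)$. The diagonal terms of \eqref{g} give $\operatorname{tr}\Re L\le M\eps$, so $\Re L=o(s^\nu)$. Hence $L_0$ is skew-adjoint, and by \eqref{ReL}, $b$ and $c$ vanish to order greater than $\nu/2$.

Let $\lambda,\lambda'$ be eigenvalues of $L$. Then $\Re\lambda'\ge\eps/2$, and
\begin{align*}
2M^2\eps^2&\ge2\big(\Re(\sqrt\lambda\sqrt{\lambda'})\big)^2=|\lambda\lambda'|+\Re(\lambda\lambda')\\
&\ge|\lambda|\,(|\lambda'|-|\operatorname{Im}\lambda'|)\ge\frac{|\lambda|\,\eps^2}{8|\lambda'|}.
\end{align*}
So $|\lambda|\le16M^2|\lambda'|$. As $L_0$ has a non-zero eigenvalue, all its eigenvalues are non-zero. If two of them lay on opposite halves of the imaginary axis, one term of \eqref{g} would have real part comparable to $s^\nu$, contrary to $\Re g=o(s^\nu)$. Hence $iL_0$ or $-iL_0$ is positive definite.

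Choose a unimodular $\omega$ with $\omega^\nu L_0$ positive definite. Lemma~\ref{inward}, with $t_j=s_j^\nu$, shows that $Z(\omega s_j)$ is admissible for $s_j\downarrow0$. This is a contradiction, so (i) fails.
\end{proof}

\section{Derivatives at boundary points}

\begin{proof}[Proof of Theorem~\ref{Dthm}]
We omit the index $j$; implied constants do not depend on it. Let $X=\delta(Z)$, let $\xi,\xi'\in\cK\otimes\C^k$ be arbitrary unit vectors, which may vary with $j$, and put $y=u(X)\xi$. By \eqref{model}, \eqref{four}, Proposition~\ref{ineq} and Lemma~\ref{adm}, $|y|_X^2=O(\eps)$. Using that lemma and \eqref{ReL} we get
\[
\|y\|=O(1),\qquad\|y_2\|,\ \|b\|,\ \|c\|=O(\sqrt\eps).
\]
Since $\Re L\ge\eps/2$ and $\|L\|\le M\eps$, both $v_L$ and $v_{L^*}$ have norm at most $(1+2M)\|v\|$.

\emph{Step 1.} We show that
\begin{equation}\label{weak}
\la y-v\xi,Lv_L\xi'\ra=o(\eps),\qquad\la y-v\xi,L^*v_{L^*}\xi'\ra=o(\eps).
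\end{equation}
By \eqref{blocks}, $(I-DV)(y-v\xi)=D(X-V)y\to0$. The range of $(I-DV)^*$ is dense in $\cN^\perp$, and $y-v\xi$ is bounded. So for each fixed finite dimensional $\cF\subseteq\cN^\perp$, the projection of $y-v\xi$ onto $\cF\otimes\C^k$ tends to $0$ in norm.

Let $s=1/(2M^2\eps)$. Then $\|I-sL\|\le q:=(1-1/(4M^2))^{1/2}<1$. The operator $G=I-sP_\cN L$ satisfies $Gv_L=v_L$, and it maps $\cN\otimes\C^k$ to itself with norm at most $q$. Hence $\|G^mv-v_L\|=O(q^m)$, and
\[
Lv_L\xi'=(I-P_\cN)LG^mv\xi'+O(q^m\eps).
\]
The first term on the right has norm $O(\eps)$. It lies in $\cF_m\otimes\C^k$, where $\cF_m\subseteq\cN^\perp$ is finite dimensional and independent of $j$. To obtain $\cF_m$, apply to $v\cK$ all products of at most $2m+1$ operators from $\{P_\cN\}\cup(I_\cE\otimes\cL(\cP))$, take the span, and project onto $\cN^\perp$. Therefore
\[
\limsup_j\ \eps^{-1}|\la y-v\xi,Lv_L\xi'\ra|=O(q^m)
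\]
for every $m$. The same argument applies to $L^*$, which proves \eqref{weak}.

\emph{Step 2.} We show that
\begin{equation}\label{y2}
\|y_2\|=O(\|c\|)+o(\sqrt\eps).
\end{equation}
Let $x=v_L\xi$, $w=y-x$ and $e=(X-V)x=-VLx+cx$. Then $w_2=y_2$ and $w=D(Xy-Vx)=D(Xw+e)$. As $D$ is a contraction,
\[
|w|_X^2\le2\Re\la Xw,e\ra+\|e\|^2.
\]
Here $\|e\|^2=O(\eps^2+\|c\|^2)$, and
\[
\la Xw,e\ra=-\la w,Lx\ra+\la Lw_1-by_2,Lx\ra+\la cw_1+Xy_2,cx\ra.
\]
Since $Lx\perp x-v\xi$, the first term is $o(\eps)$ by \eqref{weak}. The second is $O(\eps^2)$, and the third is $O(\|c\|^2+\|c\|\|y_2\|)$. By Lemma~\ref{adm},
\[
\|y_2\|^2=O(|w|_X^2)=o(\eps)+O(\|c\|^2+\|c\|\|y_2\|),
\]
and \eqref{y2} follows.

\emph{Step 3.} Apply \eqref{key} to the pair $(\xi',x')$ with $x'=v_{L^*}\xi'$. Using $\eta(L)=v_{L^*}^*Lv$, we find
\begin{align*}
\la\theta_W(\phi(Z))\xi,\xi'\ra&=\la Ly_1-by_2,x'\ra\\
&=\la\eta(L)\xi,\xi'\ra+\la y-v\xi,L^*x'\ra-\la by_2,x'\ra.
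\end{align*}
By \eqref{weak} and \eqref{y2}, the last two terms are $O(\|b\|\|c\|)+o(\eps)$. Finally, for each $j$ choose $\xi$ and $\xi'$ to attain the norm in the statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
Let $H_j\to H$ with $H$ inward, let $t_j\downarrow0$, and put $Z_j=T+t_jH_j$. Then $L_j/t_j\to\ell(H)$, and $b_j$, $c_j$ and $\eps_j$ are $O(t_j)$. The sequence is admissible by Lemma~\ref{inward}. Since $W$ is unitary, Theorem~\ref{Dthm} gives $I-W^*\phi(Z_j)=\eta(L_j)+o(t_j)$. By \eqref{eta}, $\eta$ is holomorphic and homogeneous of degree one, and the result follows.
\end{proof}

\section{The scalar case}

Let $\gamma$ be a matrix of polynomials on $\C^d$, and let $\Omega=\{z:\|\gamma(z)\|<1\}$. The Schur--Agler class of $\Omega$ consists of the functions $F\circ\gamma$ with $F$ a scalar-valued transfer function \cite{AmT,BB}. Lift $\gamma$ to a matrix $\delta$ of free polynomials. Applying Theorem~\ref{A} and Corollary~\ref{E} to $F\circ\delta$, with $n=k=1$, gives the following.

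\begin{cor}\label{scalar}
Let $\psi:\Omega\to\D$ be in the Schur--Agler class, and suppose that $(1-|\psi|^2)/(1-\|\gamma\|^2)$ has a finite lower limit $\alpha$ at $T\in\partial\Omega$. Then there are a unimodular $\omega$ and a mean $\eta$ of the form \eqref{eta} such that
\[
\frac{|\omega-\psi(z)|^2}{1-|\psi(z)|^2}\le\eta\big(h_V(\gamma(z))\big)\le\alpha\|h_V(\gamma(z))\|\qquad(z\in\Omega),
\]
and $\psi$ has derivative $-\omega\eta(\ell(H))$ at $T$ in every inward direction $H$.
\end{cor}

The Schur--Agler hypothesis cannot be dropped, even in one variable. Take
\[
\gamma(z)=(1-e^{i\pi/4}z)\oplus(1-e^{-i\pi/4}z),\qquad T=0.
\]
Then $\Omega$ is a lens in the sector $|\arg z|<\pi/4$. The direction $1$ is inward, but no $\ell(H)$ is positive definite, so the differentiability theorem of \cite{MP} does not cover this point. On $\Omega$ we have $|z^i|<3$, so $g(z)=z(1+z^i/10)$ has positive real part. The function $(1-g)/(1+g)$ maps $\Omega$ to $\D$ and has $\alpha<\infty$. It has no derivative in the direction $1$, because $g(t)/t$ has no limit.

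\section{Examples}

\begin{example}
Let $\delta(Z)=Z^1\oplus\dots\oplus Z^d$, and let $T$ be a tuple of unitaries that is a B-point of $\phi$. Then $h_V(\delta(Z))=\ell(H)$ for $H^r=-T^rh_{T^r}(Z^r)$. By Corollary~\ref{E}, inequality \eqref{julia} can be written without reference to a realization:
\[
h_W(\phi(Z))\le-W^*D\phi(T)\big[-T^1h_{T^1}(Z^1),\dots,-T^dh_{T^d}(Z^d)\big].
\]
For the commutative bidisk, weighted horosphere inequalities of this kind are due to Jury and Tsikalas \cite{JT}, building on \cite{AMY}.

The main example of \cite{MP} is
\[
\phi(Z)=\tfrac12(Z^1+Z^2)+\tfrac12(Z^1-Z^2)(2-Z^1-Z^2)^{-1}(Z^1-Z^2)
\]
at $T=(I,I)$. Let $m(x,y)=2(x^{-1}+y^{-1})^{-1}$ be the harmonic mean. Then $I-\phi(Z)=m(I-Z^1,I-Z^2)$, so $\eta(R^1\oplus R^2)=m(R^1,R^2)$. Since $h_I(X)^{-1}=2\Re\,(I-X)^{-1}-I$, we obtain
\[
h_I(\phi(Z))=m\big(h_I(Z^1),h_I(Z^2)\big).
\]
For this function, \eqref{julia} is an equality at every pair of strict contractions.
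\end{example}

\begin{example}\label{exconst}
Let $\delta(Z)=Z\oplus Z^p$, $\phi(Z)=Z^p$ and $T=1$. Then $\alpha=p$. But $h_V(\delta(Z))=h_1(Z)\oplus h_1(Z^p)$, so \eqref{horo} holds with $\kappa=1$.
\end{example}

\begin{example}
Inaccessible points exist. Let $\delta(z)=(1-z)\oplus(1+z+2z^2)$ and $T=0$. The points $s^2+is$ lie in $\cG(1)$ for small $s>0$, so $T$ is a boundary point. Here $L=z\oplus(-z-2z^2)$, so $\|L\|\ge|z|$, while \eqref{ReL} gives $\eps\le\Re\operatorname{tr}L\le2|z|^2$.
\end{example}

\begin{example}\label{exbc}
Let $\delta(Z)=(Z^{ij})$ be a $2$-by-$2$ matrix of variables, let $T=1\oplus0$, and let
\[
\phi(Z)=Z^{11}+Z^{12}(I-Z^{22})^{-1}Z^{21}.
\]
For $y=(I-Z^{22})^{-1}Z^{21}\xi$ we have $\delta(Z)(\xi,y)=(\phi(Z)\xi,y)$, so $\phi$ is in the Schur class. The point $T$ is a B-point, with $W=1$ and $\eta(L)=L$. The matrices
\[
Z_t=\begin{pmatrix}1-t&\sqrt t/2\\\sqrt t/2&0\end{pmatrix}
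\]
have norm $1-3t/4+O(t^2)$, so they approach $T$ admissibly. Along them $1-\phi(Z_t)-\eta(L)=-t/4$, which is not $o(\eps)$. So the term $\|b\|\|c\|$ in Theorem~\ref{Dthm} cannot be omitted.
\end{example}

\begin{thebibliography}{99}
\small

\bibitem{Ab} M. Abate, The Julia--Wolff--Carath\'eodory theorem in polydisks, \emph{J. Anal. Math.} 74 (1998).

\bibitem{AELY} J. Agler, C. Evans, Z. Lykova and N. J. Young, Boundary behavior of functions in the Schur--Agler class of the polydisc, arXiv:2508.13742.

\bibitem{AM1} J. Agler and J. E. McCarthy, Global holomorphic functions in several noncommuting variables, \emph{Canad. J. Math.} 67 (2015).

\bibitem{AM2} J. Agler and J. E. McCarthy, Pick interpolation for free holomorphic functions, \emph{Amer. J. Math.} 137 (2015).

\bibitem{AMY} J. Agler, J. E. McCarthy and N. J. Young, A Carath\'eodory theorem for the bidisk via Hilbert space methods, \emph{Math. Ann.} 352 (2012).

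\bibitem{ATY} J. Agler, R. Tully-Doyle and N. J. Young, Boundary behavior of analytic functions of two variables via generalized models, \emph{Indag. Math.} 23 (2012).

\bibitem{AmT} C.-G. Ambrozie and D. Timotin, A von Neumann type inequality for certain domains in $\C^n$, \emph{Proc. Amer. Math. Soc.} 131 (2003).

\bibitem{AT} W. N. Anderson and G. E. Trapp, Shorted operators II, \emph{SIAM J. Appl. Math.} 28 (1975).

\bibitem{BB} J. A. Ball and V. Bolotnikov, Realization and interpolation for Schur--Agler-class functions on domains with matrix polynomial defining function in $\C^n$, \emph{J. Funct. Anal.} 213 (2004).

\bibitem{BMV} J. A. Ball, G. Marx and V. Vinnikov, Interpolation and transfer-function realization for the noncommutative Schur--Agler class, \emph{Oper. Theory Adv. Appl.} 262 (2018).

\bibitem{Be} S. T. Belinschi, A noncommutative version of the Julia--Wolff--Carath\'eodory theorem, arXiv:1510.05377.

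\bibitem{BS} S. T. Belinschi and E. Shamovich, Iteration theory of noncommutative maps, arXiv:2310.03549.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Ca} C. Carath\'eodory, \"Uber die Winkelderivierten von beschr\"ankten analytischen Funktionen, \emph{Sitzungsber. Preuss. Akad. Wiss.} (1929).

\bibitem{EW} E. G. Effros and S. Winkler, Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems, \emph{J. Funct. Anal.} 144 (1997).

\bibitem{Ju} G. Julia, Extension nouvelle d'un lemme de Schwarz, \emph{Acta Math.} 42 (1920).

\bibitem{Jur} M. T. Jury, An improved Julia--Carath\'eodory theorem for Schur--Agler mappings of the unit ball, arXiv:0707.3423.

\bibitem{JT} M. T. Jury and G. Tsikalas, Denjoy--Wolff points on the bidisk via models, arXiv:2304.13171.

\bibitem{KA} F. Kubo and T. Ando, Means of positive linear operators, \emph{Math. Ann.} 246 (1980).

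\bibitem{MP} J. E. McCarthy and J. E. Pascoe, A non-commutative Julia inequality, arXiv:1606.09629.

\bibitem{Me} P. Mellon, Holomorphic invariance on bounded symmetric domains, \emph{J. Reine Angew. Math.} 523 (2000).

\bibitem{Pal} M. P\'alfia, L\"owner's theorem in several variables, arXiv:1405.5076.

\bibitem{Pau} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem{Po} G. Popescu, Free holomorphic functions on the unit ball of $B(\cH)^n$, II, arXiv:0906.4334.

\bibitem{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{Wl} K. W{\l}odarczyk, Julia's lemma and Wolff's theorem for $J^*$-algebras, \emph{Proc. Amer. Math. Soc.} 99 (1987).

\end{thebibliography}

\end{document}
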